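\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{On the One-Half Barrier for Approximate Nash Equilibria\\ in Polymatrix Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study polynomial-time algorithms for $\epsilon$-Nash equilibria of polymatrix games, assuming
only that each player's total payoff lies in $[0,1]$. Since 2014 the best guarantee for these games
has been $\frac12+\delta$, for any $\delta>0$. We give a guarantee strictly below $\frac12$ for all
of them. With $n$ players we obtain $\epsilon=\frac12-\Omega(\log\log n/\log n)$, whatever the graph
and the number of strategies. With maximum degree $d$ we obtain $\frac12-\Omega(1/d)$, and with $m$
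strategies per player we obtain $\frac12-\Omega(1/\log m)$. Thus a constant below $\frac12$ is
achievable when any one of $n$, $d$ and $m$ is bounded. Such a constant is also achievable in every
game if an arbitrarily small fixed fraction of the players is exempted. The main tool is the case
distinction of Goldberg and Pastink, in which a player solves a zero-sum game on his own payoffs
and then either secures a high payoff or asks to be held to a low one. We do not obtain a single
constant below $\frac12$ for all players of all games.
\end{abstract}

\section{Introduction}

Computing a Nash equilibrium is PPAD-complete~\cite{DGP,CDT}, and this has led to a search for the
smallest $\epsilon$ such that an $\epsilon$-Nash equilibrium can be found in polynomial time. For two
players, $\epsilon=\frac12$ is easy~\cite{DMP}, and a sequence of algorithms has lowered the value to
about $0.31$. Less is known for many players. The standard class of many-player games with a short
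description is that of \emph{polymatrix games}, in which the players are the vertices of a graph and
each edge carries a bimatrix game. Deligkas, Fearnley, Savani and Spirakis~\cite{DFSS} showed how to
find a $(\frac12+\delta)$-Nash equilibrium of any such game. As far as we know, no guarantee below
$\frac12$ has since been published for polymatrix games with more than two strategies per player.
Their paper asks whether one can do better even when the number of players is constant.

Goldberg and Pastink~\cite{GP} found a way past $\frac12$ for two players who can exchange very little
information. Each player solves the zero-sum game defined by his own payoffs. If its value is high,
he has a strategy that does well against anything. If its value is low, he can tell his opponent how
to make all of his strategies do badly, and then he has little to regret. This idea is attractive
for networks, since it does not ask a player to understand anyone else's payoffs. The difficulty is
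that a player may now receive conflicting requests from many neighbours. In this paper we show how
to resolve those conflicts well enough to bring every player's regret below $\frac12$.

\subsection{Definitions}

A polymatrix game has $n$ \emph{players}, who are the vertices of an undirected graph with maximum
degree $d\ge1$. Player $i$ has neighbours $N(i)$ and a set $S_i$ of at most $m$ \emph{pure
strategies}, where $m\ge2$. For each $j\in N(i)$ he has a rational payoff matrix $A_{ij}$. We write
$\Delta(S)$ for the set of probability distributions on $S$, and identify a pure strategy with the
corresponding unit vector. A \emph{profile} $\vc x=(\vc x_1,\ldots,\vc x_n)$ consists of a mixed
strategy $\vc x_i\in\Delta(S_i)$ for each player. The payoff to player $i$ for using
$\vc w\in\Delta(S_i)$ against $\vc x$ is
\[
u_i(\vc w,\vc x)=\sum_{j\in N(i)}\vc w^{\rm T}A_{ij}\vc x_j .
\]
Convex combinations of profiles are taken player by player. The function $u_i$ is then linear in
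each of its two arguments.

The \emph{regret} of player $i$ at $\vc x$ is $\max_{a\in S_i}u_i(a,\vc x)-u_i(\vc x_i,\vc x)$. A
profile is an \emph{$\epsilon$-Nash equilibrium} if every regret is at most $\epsilon$. It is an
\emph{$(\epsilon,\delta)$-weak Nash equilibrium}~\cite{BPR} if this holds for all but at most
$\delta n$ players.

\paragraph{The normalisation:}
As in~\cite{DFSS}, we assume only that
\[
0\le u_i(a,\vc x)\le1\qquad\text{for all $i$, all $a\in S_i$ and all profiles $\vc x$.}
\]
This includes the games obtained by taking edge payoffs in $[0,1]$ and dividing by the degree, but
it is considerably more general. For example, each pure strategy of a player may collect its whole
payoff from a different neighbour, so that every single neighbour can move his regret from $0$ to $1$.

\subsection{Related Work}

We first describe the two algorithms that we build on, and then the known bounds for polymatrix games.

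\subsubsection{Algorithms for approximate equilibria}

For bimatrix games, the descent method of Tsaknakis and Spirakis~\cite{TS} achieves $0.3393$. It was
refined to $\frac13+\delta$ by Deligkas, Fasoulakis and Markakis~\cite{DFM}, and recently to about
$0.31$ by Li and Li~\cite{LL}. For normal-form games with many players, the known guarantees tend to
$1$ as the number of players grows; see~\cite{TDF}.

\paragraph{An algorithm of Goldberg and Pastink:}
Given a bimatrix game $(R,C)$, the players of~\cite{GP} separately solve $(R,-R)$ and $(-C,C)$. If
both values are small, each player adopts the minimising strategy computed by the other. Otherwise
one player uses his security strategy, the other best-responds, and some probability is shifted to
balance the regrets. This gives a $0.438$-Nash equilibrium with polylogarithmic communication.
Czumaj et al.~\cite{CDFFJS} improved the value to $0.382$ from the same starting point. Our
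Sections~\ref{sec:degree} and~\ref{sec:general} repeat this case distinction over a number of rounds.
In each round we restrict the zero-sum games to approximate best responses, a restriction that also
appears in the descent steps of~\cite{TS,DFSS}.

\paragraph{Fictitious Play:}
Here every player repeatedly best-responds to the average of the earlier rounds.
Conitzer~\cite{Con} showed that in a bimatrix game the average of $T$ rounds has regret at most
$\frac12+\frac1{2T}$. Our Lemma~\ref{lem:average} is his argument, with some terms retained that can
work in a player's favour. Goldberg, Savani, S{\o}rensen and Ventre~\cite{GSSV} showed that on
$m\times m$ games Fictitious Play eventually improves on $\frac12$ by a margin of order $1/m$, and
that this is essentially the worst case. The margins we obtain are either exponentially larger or
independent of $m$.

\subsubsection{Existing results on polymatrix games}

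The $(\frac12+\delta)$-approximation of~\cite{DFSS} performs gradient descent on the maximum regret.
With two strategies per player, Kanellopoulos and Melissourgos~\cite{KM} achieve $0.191$. On trees
there is a quasi-polynomial approximation scheme, under a further normalisation
assumption~\cite{BLP}.

Rubinstein~\cite{Rub} proved PPAD-hardness for a small constant $\epsilon$. Deligkas, Fearnley,
Hollender and Melissourgos~\cite{DFHM} proved it for every $\epsilon<2\sqrt{73}-17\approx0.088$.
Babichenko, Papadimitriou and Rubinstein~\cite{BPR} conjectured that even $(\epsilon,\delta)$-weak
equilibria are hard to find for some positive constants, and a proof has been announced~\cite{OAI}.

\subsubsection{Multiplicative weights}

In Section~\ref{sec:general} we increase the weight of players who have been served badly, in the
manner of boosting~\cite{FS}. In Section~\ref{sec:strategies} each player runs exponential
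weights~\cite{LW,FS}, which in this setting is a form of smooth fictitious play~\cite{FL}. The
potential arguments for these updates are standard, and we include them in full.

\subsection{Overview of our results}

All our algorithms are deterministic, run in polynomial time, and output the average of a short
sequence of profiles. Section~\ref{sec:average} bounds the regret of such an average.
Theorem~\ref{thm:degree} lets each player solve his own zero-sum game and obtains
$\frac12-\Omega(1/d)$. Our main result, Theorem~\ref{thm:general}, replaces these games by one shared
zero-sum game in which each player has an outside option. It gives
$\frac12-\Omega(\log\log n/\log n)$ for all polymatrix games (Corollary~\ref{cor:all}), and in
particular answers the question of~\cite{DFSS} about a constant number of players. It also gives an
$(\epsilon,\delta)$-weak equilibrium with a constant $\epsilon<\frac12$ for every fixed $\delta>0$
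(Corollary~\ref{cor:weak}). Theorem~\ref{thm:strategies} obtains $\frac12-\Omega(1/\log m)$ by an
uncoupled dynamic.

The constants in our margins are very small, and we have chosen them to keep the proofs short. The
margin for unrestricted games also tends to zero as the game grows. Section~\ref{sec:conclusions}
discusses what is left open.

\section{Averaging a Sequence of Profiles}\label{sec:average}

Suppose that profiles $\vc x^1,\ldots,\vc x^T$ are chosen in $T$ rounds, and that the output is
$\bar{\vc x}=\frac1T\sum_t\vc x^t$. For player $i$, define the cumulative payoffs
\[
F_i^t(\vc w)=\sum_{s=1}^t u_i(\vc w,\vc x^s),\qquad V_i^t=\max_{a\in S_i}F_i^t(a),
\]
with $F_i^0=V_i^0=0$. We use two derived quantities:
\[
D_i^t(\vc w)=V_i^{t-1}-F_i^{t-1}(\vc w),\qquad p_i^t=1-(V_i^t-V_i^{t-1}).
\]
The \emph{deficit} $D_i^t(\vc w)\ge0$ measures how far $\vc w$ is from being a best response to the
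rounds before $t$. The \emph{shortfall} $p_i^t\in[0,1]$ measures how far round $t$ holds back the
growth of the best-response payoff. The \emph{gain} of player $i$ in round $t$ is
\begin{equation}\label{eq:gain}
G_i^t=t\,p_i^t+u_i(\vc x_i^t,\vc x^t)-D_i^t(\vc x_i^t)-\tfrac12 .
\end{equation}

\begin{lemma}\label{lem:average}
The regret of player $i$ at $\bar{\vc x}$ is at most $\frac12-\frac1{T^2}\sum_{t=1}^TG_i^t$.
\end{lemma}

\begin{proof}
Let $r$ be the regret. By linearity,
$T^2r=TV_i^T-\sum_{t}\sum_{s}u_i(\vc x_i^t,\vc x^s)$. Payoffs are non-negative, so we may discard
the terms with $s>t$:
\begin{align*}
T^2r&\le\sum_{t=1}^T\Bigl(V_i^T-F_i^{t-1}(\vc x_i^t)-u_i(\vc x_i^t,\vc x^t)\Bigr)\\
&=\sum_{t=1}^T\bigl(V_i^T-V_i^{t-1}\bigr)+\sum_{t=1}^T\Bigl(D_i^t(\vc x_i^t)-u_i(\vc x_i^t,\vc x^t)\Bigr).
\end{align*}
Since $V_i^T-V_i^{t-1}=\sum_{s=t}^T(1-p_i^s)$, the first sum equals $\sum_tt(1-p_i^t)$. Hence
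$T^2r\le\sum_t(t-\frac12-G_i^t)=\frac12T^2-\sum_tG_i^t$.
\end{proof}

Fictitious Play has zero deficits, so $G_i^t\ge-\frac12$, and the lemma recovers the guarantee
$\frac12+\delta$. To do better we need positive gains. Equation~\eqref{eq:gain} offers two sources
for them, which correspond to the two cases of~\cite{GP}. A player may earn a high payoff in the
current round, or his best-response payoff may be held back. A shortfall is multiplied by $t$, so a
very small one is enough.

\begin{definition}\label{def:success}
The \emph{candidates} of player $i$ in round $t$ are the pure strategies in
$B_i^t=\{a\in S_i:D_i^t(a)\le\frac1{64}\}$. This set is non-empty and depends only on the earlier
rounds. Let $\B^t=\prod_i\Delta(B_i^t)$, and let $M_i^t(\vc y)=\max_{a\in B_i^t}u_i(a,\vc y)$.
Player $i$ \emph{succeeds} in round $t$ if at least one of the following holds:
\begin{enumerate}
\item[(a)] $u_i(\vc x_i^t,\vc x^t)\ge\frac{49}{64}$;
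\item[(b)] $t\ge64$ and $M_i^t(\vc x^t)\le1-\frac1t$.
\end{enumerate}
Otherwise he \emph{fails} in round $t$.
\end{definition}

\begin{lemma}\label{lem:success}
Suppose that $\vc x^t\in\B^t$ for all $t$. If player $i$ fails in at most $T/7$ rounds, then his
regret at $\bar{\vc x}$ is at most $\frac12-\frac1{8T}$.
\end{lemma}

\begin{proof}
We have $D_i^t(\vc x_i^t)\le\frac1{64}$, so $G_i^t\ge-\frac{33}{64}$ in every round. If (a) holds,
then $G_i^t\ge\frac{49}{64}-\frac{33}{64}=\frac14$.

Suppose that (b) holds. A candidate $a$ satisfies $F_i^t(a)\le V_i^{t-1}+1-\frac1t$. Any other pure
strategy satisfies $F_i^t(a)\le V_i^{t-1}-\frac1{64}+1$, which is at most the same quantity because
$t\ge64$. So $p_i^t\ge\frac1t$, and $G_i^t\ge1-\frac{33}{64}>\frac14$.

It follows that
\[
\sum_tG_i^t\ge\frac{6T}7\cdot\frac14-\frac T7\cdot\frac{33}{64}=\frac{9T}{64}>\frac T8,
\]
and Lemma~\ref{lem:average} completes the proof.
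\end{proof}

\section{Games of Bounded Degree}\label{sec:degree}

When a player has few neighbours, he can afford to give a little probability to each of their
requests. The algorithm of this section is distributed: each player uses only his own payoffs and
messages from his neighbours.

\begin{theorem}\label{thm:degree}
In a polymatrix game of maximum degree $d$, a $\bigl(\frac12-\frac1{3584\,d}\bigr)$-Nash equilibrium
can be computed in polynomial time.
\end{theorem}

\begin{proof}
We use $T=448d$ rounds. In round $t$, each player $i$ solves the zero-sum game in which he chooses
$\vc w\in\Delta(B_i^t)$, an adversary chooses $\vc y\in\B^t$, and he receives $u_i(\vc w,\vc y)$.
Only the coordinates of $\vc y$ in $N(i)$ matter. By the minimax theorem, linear programming gives a
value $v_i$, a strategy $\vc w_i$ and a profile $\vc y^{(i)}\in\B^t$ with
\[
u_i(\vc w_i,\vc y)\ge v_i\quad\text{for all }\vc y\in\B^t,\qquad M_i^t(\vc y^{(i)})=v_i .
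\]
Player $i$ sends the request $\vc y^{(i)}_j$ to each neighbour $j$. Each player $j$ then plays
\[
\vc x_j^t=\Bigl(1-\frac{|N(j)|}{8d}\Bigr)\vc w_j+\frac1{8d}\sum_{i\in N(j)}\vc y^{(i)}_j .
\]
Thus $\vc x^t\in\B^t$. We claim that every player $i$ succeeds in every round $t\ge64d$.

\bigskip\noindent
{\bf Case 1: the value $v_i$ is at least $\frac78$}

\smallskip\noindent
The strategy $\vc x_i^t$ gives weight at least $\frac78$ to $\vc w_i$, and payoffs are non-negative.
So $u_i(\vc x_i^t,\vc x^t)\ge\frac78u_i(\vc w_i,\vc x^t)\ge\frac{49}{64}$, which is condition (a).

\bigskip\noindent
{\bf Case 2: the value $v_i$ is less than $\frac78$}

\smallskip\noindent
Every neighbour of $i$ gives the same weight $\frac1{8d}$ to his request. So on $N(i)$ the profile
$\vc x^t$ agrees with $\frac1{8d}\vc y^{(i)}+(1-\frac1{8d})\vc x'$ for some profile $\vc x'$. By
linearity,
\[
M_i^t(\vc x^t)\le\frac{v_i}{8d}+1-\frac1{8d}<1-\frac1{64d}\le1-\frac1t,
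\]
which is condition (b).

\medskip
Each player therefore fails in fewer than $64d=T/7$ rounds, and Lemma~\ref{lem:success} gives the
stated regret. The linear programs depend on earlier rounds only through the candidate sets. Their
solutions thus have polynomial size in every round, and the running time is polynomial.
\end{proof}

\section{Games of Arbitrary Degree}\label{sec:general}

With many neighbours, the share of each request becomes too small to be useful. We let one zero-sum
game decide which requests to honour. Section~\ref{sec:shared} shows that almost all the players
whose requests are refused obtain a good security strategy in return. Section~\ref{sec:procedure}
makes sure that no player is among the exceptions too often.

\subsection{A shared zero-sum game}\label{sec:shared}

The outside option in the next proof removes any incentive to push a player's best-response payoff
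below $1-\sigma$. Without it, the minimiser could concentrate on a few players and leave us with a
weak guarantee for all the others.

\begin{lemma}\label{lem:shared}
Fix a round $t$, positive rational weights $\lambda_1,\ldots,\lambda_n$ with sum $\Lambda$, and a
rational $\sigma\in(0,1)$. In polynomial time we can compute profiles $\vc y,\vc w\in\B^t$ with the
following property. If $P=\{i:M_i^t(\vc y)\le1-\sigma\}$, then
\[
\sum_{i\notin P}\lambda_i\bigl(1-u_i(\vc w_i,\vc x)\bigr)\le\sigma\Lambda
\qquad\text{for every }\vc x\in\B^t .
\]
\end{lemma}

\begin{proof}
Give each player an additional pure strategy $\bot$ with $u_i(\bot,\vc x)=1-\sigma$ for all $\vc x$.
Consider the zero-sum game in which a maximiser chooses $\vc z_i\in\Delta(B_i^t\cup\{\bot\})$ for
every $i$, a minimiser chooses $\vc y\in\B^t$, and the maximiser receives
$\sum_i\lambda_iu_i(\vc z_i,\vc y)$. The payoff is bilinear and both strategy sets are explicitly
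described polytopes. So a saddle point $(\vc z,\vc y)$ exists and can be computed by linear
programming.

The maximiser can choose $\bot$ for every player, so the value is at least $(1-\sigma)\Lambda$. Since
$\vc z$ guarantees the value,
\begin{equation}\label{eq:saddle}
\sum_{i}\lambda_i\bigl(1-u_i(\vc z_i,\vc x)\bigr)\le\sigma\Lambda\qquad\text{for every }\vc x\in\B^t .
\end{equation}
The weights are positive and the $\vc z_i$ are chosen independently of each other. Hence each
$\vc z_i$ is a best response to $\vc y$ within $B_i^t\cup\{\bot\}$. If $i\notin P$, some candidate
earns more than $1-\sigma$ against $\vc y$, so $\vc z_i$ gives no probability to $\bot$; we set
$\vc w_i=\vc z_i$. If $i\in P$, we let $\vc w_i$ be any candidate. All terms of~\eqref{eq:saddle}
are non-negative, and deleting those with $i\in P$ proves the lemma.
\end{proof}

\subsection{A procedure for all polymatrix games}\label{sec:procedure}

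\begin{theorem}\label{thm:general}
Given a polymatrix game with $n$ players and an integer $K\ge3$, we can compute a profile at which
fewer than $n/K^K$ players have regret greater than $\frac12-\frac1{2^{17}K}$. The running time is
polynomial in $K$ and the size of the game.
\end{theorem}

\begin{proof}
Let $T=2^{14}K$ and $\sigma=\frac1{128K}$. In each round $t<1024K$, every player plays an arbitrary
candidate. We call the remaining rounds \emph{late}. Player $i$ has the weight $\lambda_i=K^{f_i}$,
where $f_i$ is the number of late rounds in which he has failed so far. Let
$\Lambda=\sum_i\lambda_i$, so that initially $\Lambda=n$.

In a late round $t$, we apply Lemma~\ref{lem:shared} with the current weights to obtain $\vc y$,
$\vc w$ and $P$, and we play
\[
\vc x^t=\tfrac78\vc w+\tfrac18\vc y\in\B^t .
\]
We bound the total weight of the players who fail in this round.

\bigskip\noindent
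{\bf Case 1: players in $P$}

\smallskip\noindent
For $i\in P$, linearity gives
\[
M_i^t(\vc x^t)\le\frac78+\frac18(1-\sigma)=1-\frac1{1024K}\le1-\frac1t .
\]
All these players succeed, by condition (b).

\bigskip\noindent
{\bf Case 2: players outside $P$}

\smallskip\noindent
If $u_i(\vc w_i,\vc x^t)\ge\frac78$, then $u_i(\vc x_i^t,\vc x^t)\ge\frac{49}{64}$ and player $i$
succeeds by condition (a). So a player who fails has $1-u_i(\vc w_i,\vc x^t)>\frac18$. By
Lemma~\ref{lem:shared}, applied with $\vc x=\vc x^t$, these players have total weight at most
$8\sigma\Lambda=\Lambda/(16K)$.

\medskip
The weights of the players who fail are multiplied by $K$, so $\Lambda$ grows by a factor of at most
$1+\frac1{16}$ in each late round. At the end we have $\Lambda\le ne^{T/16}$. A player with
$f_i\ge K+T/16$ has weight greater than $K^Ke^{T/16}$, because $K>e$. There are therefore fewer than
$n/K^K$ such players.

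There are fewer than $1024K=T/16$ rounds that are not late. So every other player fails in at most
$T/8+K\le T/7$ rounds in total. By Lemma~\ref{lem:success}, his regret at $\bar{\vc x}$ is at most
$\frac12-\frac1{8T}=\frac12-\frac1{2^{17}K}$.

The algorithm solves $O(K)$ zero-sum games. Each is determined by the original payoffs, the
candidate sets, $\sigma$, and integer weights of $O(K\log K)$ bits. The running time is therefore
polynomial.
\end{proof}

\begin{corollary}\label{cor:all}
Every polymatrix game with $n$ players has a
$\bigl(\frac12-\Omega(\frac{\log\log n}{\log n})\bigr)$-Nash equilibrium that can be computed in
polynomial time.
\end{corollary}

\begin{proof}
Let $K\ge3$ be the least integer with $K^K\ge n$, so that $K=O(\log n/\log\log n)$. The number of
exceptions in Theorem~\ref{thm:general} is then less than $1$.
\end{proof}

Choosing instead the least $K\ge3$ with $K^K\ge1/\delta$ gives a margin that does not depend on the
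game at all.

\begin{corollary}\label{cor:weak}
For every fixed $\delta>0$ there is a constant $\epsilon<\frac12$ such that an
$(\epsilon,\delta)$-weak Nash equilibrium of any polymatrix game can be computed in polynomial time.
As $\delta\to0$, we can take $\frac12-\epsilon=\Omega\bigl(\log\log(1/\delta)/\log(1/\delta)\bigr)$.
\end{corollary}

\section{Games with Few Strategies}\label{sec:strategies}

When $m$ is small, a player can obtain one of the two kinds of gain without making any requests. He
spreads his probability over his approximate best responses. If this mixture earns little in some
round, then either his best-response payoff is held back, or a constant fraction of those strategies
drops out of contention. Unless the first event intervenes, the second can happen only $O(\log m)$
times. The resulting dynamic is uncoupled, and a player needs to observe only the strategies of his
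neighbours.

\begin{theorem}\label{thm:strategies}
Suppose that each player of a polymatrix game has at most $m$ pure strategies, and let
$\beta=\lceil8\ln m\rceil$. Then a $\bigl(\frac12-\frac1{96\beta}\bigr)$-Nash equilibrium can be
computed in polynomial time.
\end{theorem}

\begin{proof}
We use $T=12\beta$ rounds. Fix a player $i$, and for $1\le t\le T+1$ define
\[
\Psi^t=\sum_{a\in S_i}e^{-\beta D_i^t(a)},\qquad \pi^t(a)=e^{-\beta D_i^t(a)}/\Psi^t .
\]
Deficits are non-negative and at least one of them is zero, so $1\le\Psi^t\le m$. In round $t$ the
player uses a rational strategy $\vc x_i^t$ within variation distance $\zeta=\frac1{16(T+1)}$ of
$\pi^t$. Such a strategy can be computed in polynomial time, with probabilities of
$O(\log m)$ bits.

We first bound the deficit. We have $\beta D_i^t(a)=-\ln\pi^t(a)-\ln\Psi^t\le-\ln\pi^t(a)$.
Averaging under $\pi^t$ shows that $\beta D_i^t(\pi^t)$ is at most the entropy of $\pi^t$, which is
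at most $\ln m$. Thus $D_i^t(\pi^t)\le\frac18$.

Let $\ell^t=1-u_i(\pi^t,\vc x^t)\in[0,1]$. Deficits lie in $[0,T]$ and payoffs lie in $[0,1]$, so
replacing $\pi^t$ by $\vc x_i^t$ costs at most $\zeta(T+1)=\frac1{16}$ in~\eqref{eq:gain}. Hence
\begin{equation}\label{eq:hedge}
G_i^t\ge t\,p_i^t+(1-\ell^t)-\frac18-\frac12-\frac1{16}=t\,p_i^t-\ell^t+\frac5{16}.
\end{equation}

Next we bound $\ell^t$. By definition, $D_i^{t+1}(a)=D_i^t(a)+\bigl(1-u_i(a,\vc x^t)\bigr)-p_i^t$.
For $s\in[0,1]$, convexity gives $e^{-\beta s}\le1-(1-e^{-\beta})s\le1-\frac s2$. Therefore
\[
\frac{\Psi^{t+1}}{\Psi^t}=e^{\beta p_i^t}\sum_{a}\pi^t(a)e^{-\beta(1-u_i(a,\vc x^t))}
\le e^{\beta p_i^t}\Bigl(1-\frac{\ell^t}2\Bigr)\le e^{\beta p_i^t-\ell^t/2},
\]
that is, $\ell^t\le2\beta p_i^t+2(\ln\Psi^t-\ln\Psi^{t+1})$.

For $t>2\beta$ this gives $t\,p_i^t-\ell^t\ge-2(\ln\Psi^t-\ln\Psi^{t+1})$. Over these rounds the
right-hand side telescopes to at least $-2\ln m\ge-\beta/4$. For $t\le2\beta$ we use
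$t\,p_i^t-\ell^t\ge-1$. Summing~\eqref{eq:hedge},
\[
\sum_{t=1}^TG_i^t\ge\frac{5T}{16}-2\beta-\frac\beta4=\frac{3\beta}2=\frac T8 .
\]
By Lemma~\ref{lem:average}, the regret of player $i$ is at most
$\frac12-\frac1{8T}=\frac12-\frac1{96\beta}$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

Taking the best of the three algorithms, we can compute in polynomial time an $\epsilon$-Nash
equilibrium of any polymatrix game with
\[
\epsilon=\frac12-\Omega\Bigl(\max\Bigl\{\frac{\log\log n}{\log n},\ \frac1{\log m},\ \frac1d\Bigr\}\Bigr).
\]
So $\frac12$ is not the threshold of approximability for any class of polymatrix games in which the
number of players, the number of strategies, or the degree is bounded. Nor is it the threshold for
weak equilibria with a fixed $\delta>0$.

We have not determined whether one constant below $\frac12$ is achievable for all polymatrix games.
Our method earns a constant gain in each of $T$ rounds, which yields a margin of order $1/T$, and it
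needs $T$ to grow in order to serve every player. It is possible that no such constant exists. In
that case, our results restrict the form that a hardness proof could take. Instances on which
$(\frac12-\eta)$-Nash equilibria are hard to compute must have degree $\Omega(1/\eta)$ and
$2^{\Omega(1/\eta)}$ strategies for some players. Moreover, their difficulty must lie entirely in
satisfying the last $\eta^{\Omega(1/\eta)}$ fraction of the players. The known
reductions~\cite{Rub,DFHM} produce games with two strategies and degree three, so a hardness proof
near $\frac12$ would need a different kind of construction.

\end{document}
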